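\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\qA}{\mathbf A}\newcommand{\qB}{\mathbf B}\newcommand{\qD}{\mathbf D}
\newcommand{\qG}{\mathbf G}\newcommand{\qH}{\mathbf H}\newcommand{\qI}{\mathbf I}
\newcommand{\qM}{\mathbf M}\newcommand{\qQ}{\mathbf Q}\newcommand{\qR}{\mathbf R}
\newcommand{\qT}{\mathbf T}\newcommand{\qU}{\mathbf U}\newcommand{\qV}{\mathbf V}
\newcommand{\qW}{\mathbf W}\newcommand{\qX}{\mathbf X}\newcommand{\qZ}{\mathbf Z}
\newcommand{\qv}{\mathbf v}\newcommand{\qw}{\mathbf w}
\newcommand{\qx}{\mathbf x}\newcommand{\qz}{\mathbf z}
\newcommand{\bqH}{\bar{\mathbf H}}
\newcommand{\uR}{\underline{\mathbf R}}\newcommand{\uT}{\underline{\mathbf T}}
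\newcommand{\qPsi}{\boldsymbol\Psi}\newcommand{\tPsi}{\tilde{\boldsymbol\Psi}}
\newcommand{\qPhi}{\boldsymbol\Phi}\newcommand{\tPhi}{\tilde{\boldsymbol\Phi}}
\newcommand{\te}{\tilde e}\newcommand{\bbC}{\mathbb C}
\newcommand{\calS}{\mathcal S}\newcommand{\calL}{\mathcal L}\newcommand{\calV}{\mathcal V}
\newcommand{\Ex}{\mathsf E}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\diag}{\mathsf{diag}}

\title{On Deterministic Equivalents for MIMO Multiple Access Channels with Distributed Correlated Antennas:\\ A Proof by One Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the deterministic equivalent of Zhang, Wen, Jin, Gao, and Wong for multiple-input multiple-output (MIMO) uplinks with distributed antenna sets, two-sided correlation, and line-of-sight (LOS) components. Their theorem states that a fixed-point system has a unique solution, and that this solution approximates the mean Stieltjes transform within $O(N^{-1/2})$ for general fading and $O(N^{-2})$ for Gaussian fading. We join the deterministic matrix to the random resolvent by an explicit path and apply Gronwall's inequality once. The resulting estimate gives both rates and implies uniqueness. No stability analysis of the fixed-point system, analytic continuation, or free probability is needed. The same path yields the formula for the ergodic sum rate. Three moments of the fading suffice, and the LOS components may be arbitrary.
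\end{abstract}

{\bf Index Terms}---Deterministic equivalent, interpolation, large-scale MIMO, Stieltjes transform.

\section{Introduction}
The ergodic rate of a large multi-antenna system seldom has a usable closed form. Random matrix theory offers a substitute, the deterministic equivalent, which is computed from a few scalar equations. Zhang, Wen, Jin, Gao, and Wong \cite{Zhang} obtained one for an uplink with $K$ users and $L$ separated sets of receive antennas. Each of the $LK$ links has its own transmit correlation, receive correlation, and LOS component. The correlation matrices need not commute, and the fading need not be Gaussian. Their main result, \cite[Theorem 1]{Zhang}, is the subject of this paper.

The proof in \cite{Zhang} develops the Gaussian method of \cite{Hachem,Dupuy}. It first shows that the mean resolvents nearly satisfy the fixed-point equations. It must then show that a near solution is close to a true one. This \emph{stability} step uses diagonal dominance at large noise levels, Montel's theorem to reach the other levels, and spectral radius bounds for $2LK\times2LK$ matrices to recover the rate. A further spectral radius argument gives uniqueness, and a Lindeberg comparison removes the Gaussian assumption. Recent work on related models also relies on a stability step \cite{LP,Deitmar}.

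Free probability provides a second route. Lu, Gao, and Xiao \cite{Lu} recovered the formulas of \cite{Zhang} for Gaussian fading from operator-valued asymptotic freeness. A quantitative proof along this route has three parts: a comparison of Gaussian matrices with free operators \cite{CGP,BBvH}, a comparison of general entries with Gaussian ones \cite{BvH,Tropp}, and the solution theory of the operator-valued equation, which rests on the Earle--Hamilton theorem \cite{HFS}.

In this paper, a single differential inequality replaces these steps. We take \emph{any} nonnegative solution of the equations and write its deterministic equivalent as a block of an inverse matrix. Inside this inverse, we turn on the fading with weight $\sqrt t$ and turn off the deterministic term that represents it with weight $1-t$. The error is zero at $t=0$, and its rate of growth is at most a constant times the error itself, plus a small remainder. Gronwall's inequality therefore bounds it at $t=1$. The actual fading variables are used on the path, so their law affects only the remainder. Finally, all solutions approximate the same random quantity, and enlarging the system makes the approximation exact in the limit. Hence there is only one solution.

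The ingredients have earlier sources. The cancellation along the path is that of the method of characteristics, which goes back to Pastur \cite{Pastur}. Von Soosten and Warzel \cite{vSW} combined it with Gronwall's inequality to prove a local law for Wigner matrices, and it is now a standard tool for local laws; see, e.g., \cite{DY,CEH}. The Hermitian form of our path, run backwards, was used by Alt, Erd\H{o}s, Kr\"uger, and Schr\"oder \cite{AEKS}, together with stability bounds, to count eigenvalues in spectral bands. Block linearization of MIMO channels appears in \cite{Far,Lu}, and approximate integration by parts in \cite{KKP}. Enlargement by a Kronecker product is a usual way to approach a free model \cite{BBvH}. Our computation of the sum rate is modeled on Guerra's sum rule for spin glasses \cite{Guerra}. What we add is the observation that, at a fixed noise level, this path proves both error bounds and uniqueness with no input about the equations beyond existence of a solution. Apart from calculus and linear algebra, we quote only Brouwer's theorem and the Efron--Stein and Gaussian Poincar\'e inequalities.

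\emph{Notations}---Matrices and vectors are set in boldface. We write $(\cdot)^H$ for the adjoint, $(\cdot)^*$ for the complex conjugate, $\|\cdot\|$ for the spectral norm, $\otimes$ for the Kronecker product, and $\succeq$ for the semidefinite order. For a complex random variable, $\Var Y=\Ex|Y-\Ex Y|^2$. The Wirtinger derivatives in a complex coordinate $z_a$ are $\partial_a=\partial/\partial z_a$ and $\bar\partial_a=\partial/\partial z_a^*$. The sum $\sum_{l,k}$ runs over $1\le l\le L$ and $1\le k\le K$.

\section{Channel Model and Problem Statement}
\subsection{Uplink Channel}
Antenna set $l$ has $N_l$ antennas and user $k$ has $n_k$ antennas. Put $N=\sum_lN_l$ and $n=\sum_kn_k$. The channel $\qH\in\bbC^{N\times n}$ consists of the blocks
\begin{equation}\label{eq:model}
\qH_{l,k}=\qR_{l,k}^{1/2}\qX_{l,k}\qT_{l,k}^{1/2}+\bqH_{l,k},
\qquad
\qX_{l,k}=\Big[n_k^{-1/2}X^{(l,k)}_{ij}\Big]\in\bbC^{N_l\times n_k}.
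\end{equation}
The correlation matrices $\qR_{l,k}$, $\qT_{l,k}$ and the LOS matrix $\bqH=[\bqH_{l,k}]$ are deterministic.

\subsection{Problem Formulation}
Let $\qB_N=\qH\qH^H$. For a noise variance $\omega>0$, the Stieltjes transform and the ergodic sum rate per receive antenna are
\[
m_{\qB_N}(\omega)=\frac1N\tr(\qB_N+\omega\qI)^{-1},
\qquad
\calV_{\qB_N}(\omega)=\frac1N\Ex\log\det\Big(\qI+\frac1\omega\qB_N\Big).
\]
We seek deterministic approximations of $\Ex\,m_{\qB_N}$ and $\calV_{\qB_N}$. As in \cite{Zhang}, $L$ and $K$ are fixed and the antenna numbers are comparable: for some constant $\gamma$,
\begin{equation}\label{eq:regime}
\gamma^{-1}\le\beta_{l,k}\triangleq N_l/n_k\le\gamma\qquad\text{for all }l,k.
\end{equation}
In particular, $n_k\ge N/(L\gamma)$ and $n\le K\gamma N$.

\section{Deterministic Equivalents}
We work under two assumptions.

\begin{Assumption}\label{as:1}
The complex variables $X^{(l,k)}_{ij}$ are mutually independent, with mean $0$, variance $1$, and $\Ex|X^{(l,k)}_{ij}|^3\le\mu$.
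\end{Assumption}

\begin{Assumption}\label{as:2}
All $\qR_{l,k}$ and $\qT_{l,k}$ are nonnegative definite, with spectral norm at most $C_{\max}$.
\end{Assumption}

The \emph{Gaussian case} is the one in which every $X^{(l,k)}_{ij}$ has the standard complex normal law $\mathcal{CN}(0,1)$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $L,K,\gamma,C_{\max},\mu,\omega$. The value of $C$ may change from line to line.

\begin{Theorem}\label{th:1}
Let $\omega>0$. Under Assumption \ref{as:2}, there is exactly one family of nonnegative numbers $(e_{l,k},\te_{l,k})$ such that
\begin{equation}\label{eq:fp}
e_{l,k}=\frac1{N_l}\tr\big(\qR_{l,k}\qPsi_{[l]}\big),
\qquad
\te_{l,k}=\frac1{n_k}\tr\big(\qT_{l,k}\tPsi_{[k]}\big)
\qquad\text{for all }l,k.
\end{equation}
Here $\qPsi_{[l]}$ and $\tPsi_{[k]}$ are the diagonal blocks, of orders $N_l$ and $n_k$, of
\[
\qPsi=\big(\qPhi^{-1}+\omega\bqH\tPhi\bqH^H\big)^{-1},
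\qquad
\tPsi=\big(\tPhi^{-1}+\omega\bqH^H\qPhi\bqH\big)^{-1},
\]
and
\[
\qPhi^{-1}=\omega\diag\Big(\qI_{N_l}+\sum_k\te_{l,k}\qR_{l,k}\Big)_{l=1}^L,
\qquad
\tPhi^{-1}=\omega\diag\Big(\qI_{n_k}+\sum_l\beta_{l,k}e_{l,k}\qT_{l,k}\Big)_{k=1}^K.
\]
If Assumption \ref{as:1} also holds, then
\begin{equation}\label{eq:rates}
\Ex\,m_{\qB_N}(\omega)-\frac1N\tr\qPsi=
\begin{cases}
O(N^{-1/2})&\text{in general},\\
O(N^{-2})&\text{in the Gaussian case}.
\end{cases}
\end{equation}
\end{Theorem}

\begin{proof}
Appendix \ref{app:main} proves \eqref{eq:rates} for every nonnegative solution of \eqref{eq:fp}, without assuming uniqueness. Appendix \ref{app:eu} obtains a solution from Brouwer's theorem and deduces its uniqueness from the estimate of Appendix \ref{app:main}.
\end{proof}

\begin{Remark}
Theorem \ref{th:1} contains \cite[Theorem 1]{Zhang}. That result also assumes identically distributed entries, independent real and imaginary parts, a finite sixth moment, and bounded $\|\bqH_{l,k}\|$. Dropping the last condition admits rank-one LOS components with a fixed Rician factor, whose norms grow like $\sqrt N$.
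\end{Remark}

\begin{Remark}
We have made explicit two conventions used in the proofs of \cite{Zhang}. First, solutions are nonnegative. This is necessary: for $L=K=1$, $N=n$, identity correlations, and $\bqH=\mathbf 0$, both roots of $\omega e(1+e)=1$ give solutions with $\te=e$. Second, the rate $N^{-2}$ refers to circularly symmetric Gaussian entries. Real Gaussian entries have a bias of order $1/N$ \cite{BS}. The general rate requires no condition on $\Ex\{(X^{(l,k)}_{ij})^2\}$.
\end{Remark}

The same interpolation gives the sum rate formula of \cite[Theorem 2]{Zhang}.

\begin{Theorem}\label{th:2}
Under Assumptions \ref{as:1} and \ref{as:2}, define
\begin{equation}\label{eq:VN}
\calV_N(\omega)=\frac1N\log\det\frac{\qPsi^{-1}}\omega+\frac1N\log\det\frac{\tPhi^{-1}}\omega-\frac\omega N\sum_{l,k}N_le_{l,k}\te_{l,k}.
\end{equation}
Then $\calV_{\qB_N}(\omega)-\calV_N(\omega)$ is $O(N^{-1/2})$ in general and $O(N^{-2})$ in the Gaussian case. The value of \eqref{eq:VN} is unchanged if $(\qPsi,\tPhi)$ is replaced by $(\tPsi,\qPhi)$.
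\end{Theorem}

\begin{proof}
See Appendix \ref{app:rate}.
\end{proof}

\section{Conclusion}
One interpolation gives both convergence rates for the distributed MIMO uplink, the uniqueness of its fixed point, and its sum rate formula. As in \cite{Zhang}, the statements concern a fixed $\omega>0$. The constant produced by Gronwall's inequality is exponential in $1/\omega$, so finer estimates would be needed for noise levels that decay like a power of $N$.

\appendix
\section*{Appendix}

\section{Proof of the Error Bounds in Theorem \ref{th:1}}\label{app:main}
Fix any nonnegative solution of \eqref{eq:fp}, and put $s=\sqrt\omega$. To treat both cases together, let
\[
\delta_N=\sqrt N\ \text{ in general},\qquad \delta_N=1/N\ \text{ in the Gaussian case}.
\]

We first rewrite the model on $\bbC^{N+n}=\bigoplus_l\bbC^{N_l}\oplus\bigoplus_k\bbC^{n_k}$. Let $\uR_{l,k}$ and $\uT_{l,k}$ be $\qR_{l,k}$ and $\qT_{l,k}$, acting on the summands $\bbC^{N_l}$ and $\bbC^{n_k}$ and extended by zero. For each of the $Nn$ indices $a=(l,k,i,j)$, set
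\[
x_a=X^{(l,k)}_{ij},\qquad \qU_a=n_k^{-1/2}\qv_a\qw_a^H,
\]
where $\qv_a$ is column $i$ of $\qR_{l,k}^{1/2}$ and $\qw_a$ is column $j$ of $\qT_{l,k}^{1/2}$, placed in those same summands. Since $\sum_i\qv_a\qv_a^H=\uR_{l,k}$ and $\sum_j\qw_a\qw_a^H=\uT_{l,k}$, every matrix $\qZ$ satisfies
\begin{equation}\label{eq:S}
\calS(\qZ)\triangleq\sum_a\big(\qU_a\qZ\qU_a^H+\qU_a^H\qZ\qU_a\big)
=\sum_{l,k}\frac{\tr(\uT_{l,k}\qZ)\,\uR_{l,k}+\tr(\uR_{l,k}\qZ)\,\uT_{l,k}}{n_k}
\end{equation}
and
\begin{equation}\label{eq:bessel}
\sum_a|\tr(\qZ\qU_a)|^2=\sum_{l,k}\frac1{n_k}\tr\big(\uT_{l,k}\qZ\uR_{l,k}\qZ^H\big)\le LKC_{\max}^2\|\qZ\|^2.
\end{equation}

For $t\in[0,1]$ and $\qz\in\bbC^{Nn}$, define
\[
\qG(t,\qz)=\big(\qA+(1-t)\qD+\qW(\qz)\big)^{-1},
\]
where
\[
\qA=\begin{bmatrix}s\qI&\bqH\\-\bqH^H&s\qI\end{bmatrix},\quad
\qD=s\sum_{l,k}\big(\te_{l,k}\uR_{l,k}+\beta_{l,k}e_{l,k}\uT_{l,k}\big),\quad
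\qW(\qz)=\sum_a\big(z_a\qU_a-z_a^*\qU_a^H\big).
\]
The matrix being inverted has Hermitian part $s\qI+(1-t)\qD\succeq s\qI$. Hence $\qG$ exists and $\|\qG\|\le1/s$. The two diagonal blocks of $\qG^{-1}$ and their Schur complements are positive definite, so $h\triangleq\log\det\qG^{-1}$ is a smooth real function. It is needed only for Theorem \ref{th:2}.

For any function $f$ of $(t,\qz)$, we write $f_t=f(t,\sqrt t\,\qx)$. The path $\qG_t$ has the endpoints
\begin{equation}\label{eq:ends}
\qM\triangleq\qG_0=\begin{bmatrix}\qPhi^{-1}/s&\bqH\\-\bqH^H&\tPhi^{-1}/s\end{bmatrix}^{-1},
\qquad
\qG_1=\begin{bmatrix}s\qI&\qH\\-\qH^H&s\qI\end{bmatrix}^{-1}.
\end{equation}
By the Schur complement formula, the upper left block of $\qG_1$ is $s(\qB_N+\omega\qI)^{-1}$, and the diagonal blocks of $\qM$ are $s\qPsi$ and $s\tPsi$. Thus \eqref{eq:fp} says that
\begin{equation}\label{eq:trM}
\tr(\uR_{l,k}\qM)=sN_le_{l,k},\qquad\tr(\uT_{l,k}\qM)=sn_k\te_{l,k},
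\end{equation}
and \eqref{eq:S} gives $\qD=\calS(\qM)$.

\begin{Proposition}\label{pr:main}
For all $t\in[0,1]$,
\[
u(t)\triangleq\max_{\|\qQ\|\le1}\big|\tr\big(\qQ(\Ex\,\qG_t-\qM)\big)\big|\le C\delta_N.
\]
\end{Proposition}

Taking $t=1$ and $\qQ=\diag(\qI_N,\mathbf 0)$, and dividing by $sN$, we obtain \eqref{eq:rates}.

\subsection{Proof of Proposition \ref{pr:main}}
Differentiating the inverse gives
\begin{equation}\label{eq:der}
\begin{aligned}
\partial_t\qG&=\qG\qD\qG,&\partial_a\qG&=-\qG\qU_a\qG,&\bar\partial_a\qG&=\qG\qU_a^H\qG,\\
\partial_th&=-\tr(\qG\qD),\quad&\partial_ah&=\tr(\qG\qU_a),\quad&\bar\partial_ah&=-\tr(\qG\qU_a^H).
\end{aligned}
\end{equation}
Let $\calL=\partial_t+\sum_a\partial_a\bar\partial_a$. From \eqref{eq:der} and $\qD=\calS(\qM)$ we get the identity on which the proof rests:
\begin{equation}\label{eq:key}
\calL\qG=\qG\qD\qG-\qG\calS(\qG)\qG=-\qG\,\calS(\qG-\qM)\,\qG.
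\end{equation}
The next lemma shows that $\calL$ governs expectations along the path.

\begin{Lemma}\label{le:err}
Let $f$ be $\tr(\qQ\qG)$, $\tr(\qQ\qG\qQ'\qG)$, or $h$, where $\qQ,\qQ'$ are deterministic with norms at most $\max\{1,C_{\max}\}$. Then, for $0<t<1$,
\[
\Var f_t\le CN\delta_N,\qquad\Big|\frac d{dt}\Ex f_t-\Ex(\calL f)_t\Big|\le C\delta_N.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:der}, a derivative of $f$ of order $p\in\{1,2,3\}$ in $(z_a,z_a^*)$ is a sum of a bounded number of terms $\pm\tr(\qZ_1\qV_1\cdots\qZ_p\qV_p)$. Each $\partial_a$ contributes one factor $\qV_i=\qU_a$, and each $\bar\partial_a$ one factor $\qV_i=\qU_a^H$. The $\qZ_i$ are products of $\qG,\qQ,\qQ'$. They do not depend on $a$, and $\|\qZ_i\|\le C$. Since $\qU_a$ has rank at most one and norm at most $C_{\max}/\sqrt{n_k}$, we have, uniformly in $(t,\qz)$,
\begin{equation}\label{eq:b1}
|\partial_a^q\bar\partial_a^{p-q}f|\le CN^{-p/2},\qquad0\le q\le p.
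\end{equation}
The rank condition also gives $\tr(\qZ_1\qU_a\qZ_2\qU_a)=\tr(\qZ_1\qU_a)\tr(\qZ_2\qU_a)$, and likewise for $\qU_a^H$. Using \eqref{eq:bessel}, the equality $|\tr(\qZ\qU_a^H)|=|\tr(\qZ^H\qU_a)|$, and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:b2}
\sum_a\big(|\partial_af|^2+|\bar\partial_af|^2+|\partial_a^2f|+|\bar\partial_a^2f|\big)\le C.
\end{equation}

We now apply the two standard tools of Appendix \ref{app:tools}. In the Gaussian case, Lemma \ref{le:var}(b) and \eqref{eq:b2} give $\Var f_t\le C$, and Lemma \ref{le:ibp} gives $\frac d{dt}\Ex f_t=\Ex(\calL f)_t$. In general, Lemma \ref{le:var}(a) and \eqref{eq:b1} with $p=1$ give $\Var f_t\le Nn\cdot C/N\le CN$. By \eqref{eq:b2} and \eqref{eq:b1} with $p=3$, the error in Lemma \ref{le:ibp} is at most $C+Nn\cdot CN^{-3/2}\le C\sqrt N$.
\end{proof}

Take $f=\tr(\qQ\qG)$ with $\|\qQ\|\le1$. By \eqref{eq:key} and \eqref{eq:S}, $(\calL f)_t$ is a sum of $2LK$ terms $-YY'/n_k$, where
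\[
Y=\tr\big(\uT_{l,k}(\qG_t-\qM)\big),\qquad Y'=\tr\big(\qQ\qG_t\uR_{l,k}\qG_t\big),
\]
or the same with $\uR_{l,k}$ and $\uT_{l,k}$ exchanged. We have $|\Ex Y|\le C_{\max}u(t)$ and $|Y'|\le CN$, and both variances are at most $CN\delta_N$ by Lemma \ref{le:err}. Since
\begin{equation}\label{eq:cov}
|\Ex\{YY'\}|\le|\Ex Y|\,|\Ex Y'|+(\Var Y\,\Var Y')^{1/2},
\end{equation}
it follows that $|\Ex(\calL f)_t|\le C(u(t)+\delta_N)$. The second bound of Lemma \ref{le:err} then gives
\[
\Big|\frac d{dt}\Ex\tr(\qQ\qG_t)\Big|\le C\big(u(t)+\delta_N\big).
\]
Integrate from $0$, where $\qG_0=\qM$, and maximize over $\qQ$:
\[
u(t)\le C\int_0^t\big(u(\tau)+\delta_N\big)\,d\tau.
\]
The function $u$ is continuous, so Gronwall's inequality yields $u(t)\le(\exp(Ct)-1)\delta_N$. \qed

\section{Proof of Theorem \ref{th:2}}\label{app:rate}
By \eqref{eq:der}, $\calL h=\frac12\tr(\qG\calS(\qG))-\tr(\qG\calS(\qM))$. Completing the square with \eqref{eq:S} and \eqref{eq:trM}, we get
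\[
\calL h=\sum_{l,k}\frac1{n_k}\tr\big(\uR_{l,k}(\qG-\qM)\big)\tr\big(\uT_{l,k}(\qG-\qM)\big)-\omega\sum_{l,k}N_le_{l,k}\te_{l,k}.
\]
By \eqref{eq:cov}, Proposition \ref{pr:main}, and Lemma \ref{le:err}, the expectation of the first sum along the path has modulus at most $C(\delta_N^2+N\delta_N)/N\le C\delta_N$. Applying Lemma \ref{le:err} to $h$ and integrating over $t$ gives
\begin{equation}\label{eq:sumrule}
\Ex h_1=h_0-\omega\sum_{l,k}N_le_{l,k}\te_{l,k}+O(\delta_N).
\end{equation}
Taking Schur complements in \eqref{eq:ends}, we find
\begin{align*}
h_1-(N+n)\log s&=\log\det(\qI+\qB_N/\omega),\\
h_0-(N+n)\log s&=\log\det\frac{\qPsi^{-1}}\omega+\log\det\frac{\tPhi^{-1}}\omega
=\log\det\frac{\tPsi^{-1}}\omega+\log\det\frac{\qPhi^{-1}}\omega.
\end{align*}
Substitute these into \eqref{eq:sumrule} and divide by $N$. \qed

\section{Existence and Uniqueness}\label{app:eu}
\subsection{Existence}
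For any nonnegative values of the unknowns, $\mathbf 0\preceq\qPsi\preceq\qPhi\preceq\qI/\omega$ and $\mathbf 0\preceq\tPsi\preceq\tPhi\preceq\qI/\omega$. The right-hand sides of \eqref{eq:fp} therefore map the cube $[0,C_{\max}/\omega]^{2LK}$ continuously into itself. By Brouwer's theorem, such a map has a fixed point.

\subsection{Uniqueness}
Fix the system and $\omega$. For an integer $r\ge1$, consider the channel \eqref{eq:model} with Gaussian fading, antenna numbers $rN_l$ and $rn_k$, and deterministic matrices
\[
\qR_{l,k}\otimes\qI_r,\qquad\qT_{l,k}\otimes\qI_r,\qquad\bqH_{l,k}\otimes\qI_r.
\]
Let $\qG_1^{(r)}$ be the matrix $\qG_1$ of \eqref{eq:ends} for this channel. Its definition does not involve a solution of \eqref{eq:fp}.

The enlargement preserves $L$, $K$, $\beta_{l,k}$, and $C_{\max}$. For given values of the unknowns, it replaces $\qPsi$ and $\tPsi$ by $\qPsi\otimes\qI_r$ and $\tPsi\otimes\qI_r$, so the normalized traces in \eqref{eq:fp} do not change. Every nonnegative solution of the original system thus solves the enlarged one. Proposition \ref{pr:main} applies to it with a constant independent of $r$. Together with \eqref{eq:trM}, it gives
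\[
e_{l,k}=\lim_{r\to\infty}\frac{\Ex\tr\big((\uR_{l,k}\otimes\qI_r)\qG_1^{(r)}\big)}{s\,rN_l},
\qquad
\te_{l,k}=\lim_{r\to\infty}\frac{\Ex\tr\big((\uT_{l,k}\otimes\qI_r)\qG_1^{(r)}\big)}{s\,rn_k}.
\]
The right-hand sides are the same for all nonnegative solutions, so there is only one. \qed

\section{Mathematical Tools}\label{app:tools}
In this appendix, $\qx=(x_a)$ is a finite family of independent complex variables with $\Ex x_a=0$, $\Ex|x_a|^2=1$, and $\Ex|x_a|^3\le\mu$. Note that $\mu\ge1$. The first lemma states the Efron--Stein and Gaussian Poincar\'e inequalities, applied to real and imaginary parts.

\begin{Lemma}[{\cite[Theorems 3.1 and 3.20]{BLM}}]\label{le:var}
Let $g$ be a smooth, Lipschitz, complex-valued function.
\begin{enumerate}
\item[(a)] $\Var g(\qx)\le\frac12\sum_a\Ex|g(\qx)-g(\qx^{(a)})|^2$, where $\qx^{(a)}$ is $\qx$ with $x_a$ replaced by an independent copy.
\item[(b)] If all $x_a$ are $\mathcal{CN}(0,1)$, then $\Var g(\qx)\le\sum_a\Ex\{|\partial_ag(\qx)|^2+|\bar\partial_ag(\qx)|^2\}$.
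\end{enumerate}
\end{Lemma}

The second is a form of approximate integration by parts (cf.\ \cite{KKP}). Recall that $f_t=f(t,\sqrt t\,\qx)$ and $\calL=\partial_t+\sum_a\partial_a\bar\partial_a$.

\begin{Lemma}\label{le:ibp}
Let $f(t,\qz)$ be smooth with $\partial_tf$ bounded. Suppose that, for each $a$, its derivatives in $(z_a,z_a^*)$ of orders one to three are bounded, those of order three by $\kappa$. Then $\Ex f_t$ is continuous on $[0,1]$ and continuously differentiable on $(0,1)$, with
\[
\Big|\frac d{dt}\Ex f_t-\Ex(\calL f)_t\Big|\le\sum_a\Big(\tfrac12\Ex|(\partial_a^2f)_t|+\tfrac12\Ex|(\bar\partial_a^2f)_t|+6\mu\kappa\Big).
\]
If all $x_a$ are $\mathcal{CN}(0,1)$, the left-hand side is zero.
\end{Lemma}

\begin{proof}
Dominated convergence gives the stated regularity and
\begin{equation}\label{eq:chain}
\frac d{dt}\Ex f_t=\Ex(\partial_tf)_t+\frac1{2\sqrt t}\sum_a\Ex\big\{x_a(\partial_af)_t+x_a^*(\bar\partial_af)_t\big\}.
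\end{equation}
Fix $t$ and $a$, condition on the other variables, and regard $g=\partial_af$ as a function of $z_a$ alone. By Taylor's formula,
\[
|g(w)-g(0)-w\,\partial_ag(0)-w^*\,\bar\partial_ag(0)|\le2\kappa|w|^2.
\]
Put $w=\sqrt t\,x_a$, multiply by $x_a/\sqrt t$, and average over $x_a$. This shows that $t^{-1/2}\Ex\{x_ag(w)\}$ is within $2\mu\kappa$ of $\Ex\{x_a^2\}\,\partial_ag(0)+\bar\partial_ag(0)$. Replacing $\partial_ag(0)$ by $\Ex\,\partial_ag(w)$, and $\bar\partial_ag(0)$ by $\Ex\,\bar\partial_ag(w)$, costs at most $2\kappa\Ex|w|\le2\kappa$ each. Averaging over the other variables, we obtain
\[
\big|t^{-1/2}\Ex\{x_a(\partial_af)_t\}-\Ex(\partial_a\bar\partial_af)_t\big|\le\Ex|(\partial_a^2f)_t|+6\mu\kappa.
\]
For a $\mathcal{CN}(0,1)$ variable, integration by parts against the density $\pi^{-1}\exp(-|x_a|^2)$ shows that the left-hand side vanishes. The same argument applies to $x_a^*(\bar\partial_af)_t$, with $\partial_a$ and $\bar\partial_a$ exchanged. Inserting both estimates into \eqref{eq:chain} proves the lemma.
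\end{proof}

\end{document}
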